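\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\rH{\mathrm{H}}
\newcommand\rF{\mathrm{F}}
\newcommand\rW{\mathrm{W}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fg{\mathfrak{g}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sing}{Sing}

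\begin{document}

\title{Constant cycle Fano surfaces on cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lines in a hyperplane section of a smooth cubic fourfold $X$ form a Lagrangian surface in the hyper-K\"ahler fourfold $F(X)$. Huang proved that only finitely many of these Fano surfaces are constant cycle surfaces of a given order, and asked for a cubic fourfold that has infinitely many constant cycle Fano surfaces. We construct a four-dimensional family of such cubics and prove that four is the largest possible dimension: outside a countable union of subvarieties of dimension at most four in the moduli space, there are only finitely many constant cycle Fano surfaces, of all orders together. For a very general cubic fourfold, we show that they are exactly the Fano surfaces of the five-nodal sections.
\end{abstract}

\subjclass[2020]{14C25; 14J42; 14D07}
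\keywords{Constant cycle subvariety, cubic fourfold, normal function}

\maketitle

\section{Introduction}

A subvariety of a complex projective hyper-K\"ahler manifold is a \emph{constant cycle subvariety} if all its points have the same class in the Chow group of the manifold. Those of the largest possible dimension are Lagrangian, and they are at most countable in number \cite{Voi16}. On a K3 surface, Huybrechts \cite{Huy14} attached an \emph{order} to each constant cycle curve and proved that a linear system contains only finitely many of a given order. He also showed, using Kummer surfaces, that the order cannot be dropped from this statement.

Let $X\subset\PP^5$ be a smooth cubic fourfold. Its variety of lines $F(X)$ is a hyper-K\"ahler fourfold \cite{BD85}. The role of a linear system is played here by the Fano surfaces $F(Y)\subset F(X)$ of the hyperplane sections $Y$ of $X$. We set
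$$\Sigma(X):=\{Y\in|\mathcal O_X(1)|~\mid~ F(Y)\text{ is a constant cycle surface in }F(X)\}.$$
Voisin \cite{Voi08} observed that a five-nodal section of a general cubic has a rational Fano surface, so it belongs to $\Sigma(X)$. By a result of Laterveer, so does the ramification divisor of a cyclic cubic fourfold (see \cite[\S1.3]{Hua26}). Recently, Huang \cite[Theorem 1.3]{Hua26} proved that $\Sigma(X)$ has finitely many elements of each order. It remained open whether $\Sigma(X)$ itself is finite, and the construction of a cubic for which it is infinite is posed as a problem in \cite[\S1.3]{Hua26}.

We solve this problem and show that such cubics are rare. Let $T$ be the transcendental part of the middle cohomology of $X$, with rational coefficients. By Zarhin \cite{Zar83}, $K=\End_{\rm Hdg}(T)$ is a totally real or a CM field. Put
$$d(X):=\begin{cases}\dim_KT-2&\text{if $K$ is totally real},\\ \dim_KT-1&\text{if $K$ is a CM field}.\end{cases}$$
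This is the dimension of the smallest Hodge locus through $X$ in the $20$-dimensional moduli space. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $X$ be a smooth complex cubic fourfold.
\begin{enumerate}
\item Suppose that $X$ has an equation $f(x_0,\dots,x_3)=g(x_4,x_5)$. Let $E$ be the elliptic curve $g(u,v)=w^3$, with origin at a point where $w=0$. For $e=[u:v:w]\in E$ with $w\neq0$, the smooth section
$$Y_e=X\cap\{vx_4=ux_5\}$$
belongs to $\Sigma(X)$ if and only if $e$ is a torsion point. In particular, $\Sigma(X)$ is infinite.
\item Suppose that $d(X)\geq5$ and that $X$ cannot be defined over $\Qbar$. Then $\Sigma(X)$ is finite.
\end{enumerate}
\end{theorem}

The cubics in (1) have four moduli, so the bound in (2) is sharp (see Corollary \ref{cor:four}). By Huang's theorem, the surfaces in (1) have unbounded order. For a very general cubic we can determine $\Sigma(X)$ completely.

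\begin{theorem}\label{mainthm2}
Let $X$ be a very general cubic fourfold. A hyperplane section belongs to $\Sigma(X)$ if and only if it has five nodes. In particular, every constant cycle Fano surface in $F(X)$ is rational and has order one.
\end{theorem}

The construction in Theorem \ref{mainthm}(1) combines the inductive structure of Shioda--Katsura \cite{SK79} with the use of torsion points in Huybrechts' Kummer examples. The passage from constant cycle subvarieties to torsion values of a normal function follows \cite{Huy14,Hua26}. To treat all orders at once, we use the theorem of Gao--Zhang on Betti strata \cite{GZ24} and the mixed Ax--Schanuel theorem \cite{Chi25,GK24}, in the way they are applied to Ceresa cycles in \cite{GZ24}; see also \cite{KT24}. Theorem \ref{mainthm2} needs neither of these. It is proved by an infinitesimal argument in the Jacobian ring, in the manner of Green and Voisin.

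\section{Extension classes of hyperplane sections}

This section attaches an extension of Hodge structures to a hyperplane section, and relates it to rational equivalence. Homology and cohomology have rational coefficients. We use two known facts about $X$: the group $\CH_1(X)$ is torsion free \cite[Lemma 1.2]{SY20}, and two lines have the same class in $\CH_0(F(X))$ if and only if they have the same class in $\CH_1(X)$ (\cite[Theorem 3.4]{SYZ20}, \cite[Lemma 2.3]{Hua26}). Thus $Y\in\Sigma(X)$ if and only if all lines of $Y$ are rationally equivalent in $X$.

Any hyperplane section $Y$ has isolated singularities and is unirational. A resolution $\widetilde Y$ therefore has $h^{2,0}=h^{3,0}=0$. Let
$$H:=\rW_{-3}\rH_3(Y)$$
be the part of lowest weight. It is the image of $\rH_3(Y')$ for any smooth projective $Y'$ mapping onto $Y$ \cite[\S8.2]{Del74}. Hence it is polarizable, of type $\{(-1,-2),(-2,-1)\}$. Up to homotopy, $Y$ is obtained from a smooth cubic threefold by coning off the Milnor fibres, which are bouquets of $3$-spheres. This gives
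\begin{equation}\label{eq:ten}
\dim H\leq10\qquad\text{and}\qquad\rH_5(Y)=0.
\end{equation}

Let $N\subset\rH_4(X)$ be the space of algebraic classes, which is the space of Hodge classes by \cite{Zuc77}. We identify $T$ with $\rH_4(X)/N$. The image of $\rH_4(Y)$ in $\rH_4(X)$ equals that of $\rH_4(\widetilde Y)$, so it lies in $N$. Let $M$ be the preimage of $H$ in $\rH_4(X,Y)$, divided by the image of $N$. Since $\rH_3(X)=0$, we get an exact sequence of rational mixed Hodge structures
\begin{equation}\label{eq:ext}
0\rightarrow T\rightarrow M\rightarrow H\rightarrow0.
\end{equation}
For a variety $S$ mapping to $F(Y)$, we write $p:L_S\to S$ for the $\PP^1$-bundle of lines and $q:L_S\to Y\subset X$ for the evaluation map.

\begin{lemma}\label{lem:cyl}
Let $S$ be a resolution of a component of $F(Y)$ whose lines cover $Y$, and let $C\subset S$ be a smooth ample curve. Then $q_*:\rH_3(L_C)\to H$ is surjective.
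\end{lemma}

\begin{proof}
The space $H$ is the image of
$$\rH_3(L_S)=p^*\rH_1(S)\oplus\big(h\cap p^*\rH_3(S)\big),$$
where $h$ is the hyperplane class. The second summand maps into $h\cap\rH_5(Y)=0$. By the Lefschetz theorem, $\rH_1(C)\to\rH_1(S)$ is onto.
\end{proof}

The next statement is a form of the Abel--Jacobi criteria of \cite{Huy14,Hua26}.

\begin{proposition}\label{prop:split}
If $Y\in\Sigma(X)$, then \eqref{eq:ext} splits as a sequence of rational mixed Hodge structures.
\end{proposition}

\begin{proof}
Take $C$ as in Lemma \ref{lem:cyl} and a point $c\in C$. Let $\Gamma_p\subset C\times L_C$ be the transposed graph of $p$, and set
\begin{equation}\label{eq:cycle}
z'=[\Gamma_p]-[C\times p^{-1}(c)]-[c\times L_C],\qquad z=(\id\times q)_*z'\in\CH_2(C\times X).
\end{equation}
The class of $z'$ lies in $\rH_1(C)\otimes\rH_3(L_C)$ and defines a perfect duality between the two factors. Hence $z$ is homologically trivial. By functoriality, its Abel--Jacobi class modulo the image of $\rH_5(C\times L_C)$ is the pullback along $[z']$ of the extension given by
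$$\rH_5(C\times X)\rightarrow\rH_5(C\times X,C\times L_C)\rightarrow\rH_4(C\times L_C).$$
Here relative homology means the homology of the mapping cone. So the component of this class in $\rH_1(C)\otimes T$ is, up to sign, the pullback of \eqref{eq:ext} along $\rH_3(L_C)\to H$. The latter map is a split surjection of polarizable Hodge structures. It follows that \eqref{eq:ext} splits if and only if this component is torsion.

Now let $Y\in\Sigma(X)$. The restriction of $z$ to every fibre of $C\times X\to C$ is rationally trivial. By Bloch--Srinivas \cite{BS83}, a nonzero multiple of $z$ is rationally equivalent to a cycle
$$\sum_ic_i\times Z_i=\sum_i(c_i-c)\times Z_i+c\times\sum_iZ_i.$$
The Abel--Jacobi class of the first sum comes from $\rH_1(C)\otimes N$. The last term contributes nothing, as $\rH_5(X)=0$.
\end{proof}

We now work in families. A family of pairs $(X_w,Y_w)$ over a smooth irreducible quasi-projective variety $W$ is called \emph{good} if it has a simultaneous log resolution, and if surfaces $S_w$ as in Lemma \ref{lem:cyl} can be chosen in a smooth projective family. Any family defined over an algebraically closed field $k_0\subset\CC$ becomes good on an \'etale cover of a dense open subset, both defined over $k_0$.

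In a good family, the groups $\rH_4(X_w,Y_w)=\rH^4(X_w\setminus Y_w)(4)$ form an admissible graded-polarizable variation of mixed Hodge structures \cite{SZ85}. We now take $N$ to be the local system of classes that remain Hodge classes everywhere. Then \eqref{eq:ext} becomes an extension of variations. After a choice of lattices, it is an admissible normal function for the variation $\Hom(H,T)$ of weight $-1$.

Suppose that the fourfolds are pulled back from a $k_0$-variety $B$, and that $w$ lies over a point of $B(\CC)$ that is generic over $k_0$. Then algebraic cycles on $X_w$ spread out, so $N_w$ is the full space of algebraic classes and Proposition \ref{prop:split} applies at $w$. The same holds at every $w$ if $X_w$ is constant.

Since $\Hom(H,T)$ has weight $-1$, there is a unique real splitting
$$s_w:H_{w,\RR}\rightarrow M_{w,\RR}$$
that respects the Hodge filtration. In a local flat trivialization, $w\mapsto s_w$ is a real analytic map with complex analytic fibres, called the \emph{Betti map}. The extension \eqref{eq:ext} splits at $w$ if and only if $s_w$ is rational.

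\begin{proposition}\label{prop:moves}
Let $\Delta\to W$ be a holomorphic disc in the base of a good family. Assume that $X_t=X$ is constant along $\Delta$ and that $Y_t$ is not. Then the Betti map is not constant on $\Delta$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a closed $(3,1)$-form whose class generates $\rH^{3,1}(X)$. Integrating it along lines gives the symplectic form $\sigma_F$ of $F(X)$ \cite{BD85}. View $\sigma$ as a functional on $T_\CC$, and let $\lambda_t$ be its extension to $M_{t,\CC}$ that vanishes on the image of $s_t$. Then $\lambda_t$ lies in the piece $\rF^3$ of the dual of $M_t$. If the Betti map is constant, then $\lambda_t$ is flat.

For a smooth curve $C\subset S_t$, we have $\rF^3\rH^3(L_C)=0$. So $[\sigma]$ has a unique lift to $\rF^3\rH^4(X,L_C)$. The form $q^*\sigma$ vanishes on the surface $L_C$ for reasons of type, so this lift is represented by $(\sigma,0)$. Hence
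$$\lambda_t(\Gamma)=\int_\Gamma\sigma$$
for every $4$-chain $\Gamma$ in $X$ that bounds the image of a $3$-cycle of $L_C$.

Let $\cS\to\Delta$ be the family of the surfaces $S_t$. Its lines sweep out an open subset of $X$, so $\cS\to F(X)$ has generic rank three. The pullback of $\sigma_F$ to $\cS$ is therefore nonzero. After passing to a smaller disc, a general relative hyperplane section $\cC\subset\cS$ is a family of smooth curves $C_t$ with $\sigma_F|_{\cC}\neq0$. Contracting $\sigma_F|_\cC$ with $\partial/\partial t$ gives a holomorphic one-form on $C_t$, nonzero for general $t$. It has a nonzero period on some loop $\gamma_t$.

Let $\tau_t$ be the $2$-chain swept out by these loops between $t_0$ and $t$, and choose a chain $\Gamma_{t_0}$ bounding $q_*p^{-1}(\gamma_{t_0})$. The chains $\Gamma_t=\Gamma_{t_0}+q_*p^{-1}(\tau_t)$ define a flat section of $M$, and
$$\lambda_t(\Gamma_t)-\lambda_{t_0}(\Gamma_{t_0})=\int_{\tau_t}\sigma_F.$$
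The derivative of the right side is the period above, up to sign. Thus $\lambda_t$ is not flat.
\end{proof}

\section{Proof of the main theorem}

We begin with the construction, and then turn to finiteness.

\subsection*{Proof of Theorem \ref{mainthm}(1)}
Let $V\subset\PP^4$ be the smooth cubic threefold $f(x)=y^3$. The projection $\pi:V\to\PP^3$ is a Galois cover with group $\mu_3$, acting on $y$. For $e=[u:v:w]\in E$ with $w\neq0$, the linear map
$$j_e:V\rightarrow X,\qquad[x:y]\mapsto[wx:yu:yv]$$
is an isomorphism onto $Y_e$. These maps define a rational map $E\times V\dashrightarrow X$, regular where $w\neq0$. The closure of its graph gives a bilinear map
$$\beta:\CH_0(E)\times\CH_1(V)\rightarrow\CH_1(X),\qquad\beta([e],\xi)=j_{e*}\xi\quad\text{if }w\neq0.$$

Let $\xi$ be the difference of two lines of $V$. Let $\mu_3$ act on $E$ through the coordinate $w$, so that $j_{\zeta e}=j_e\circ\zeta^{-1}$. The three points $\zeta e$ are collinear and the origin $o$ is a flex. Hence
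$$\beta(3[o],\xi)=\sum_{\zeta\in\mu_3}\beta([\zeta e],\xi)=j_{e*}\pi^*\pi_*\xi=0,$$
because $\pi_*\xi$ is a one-cycle of degree zero on $\PP^3$. If $e$ is killed by $n>0$, then $n[e]=n[o]$ in $\CH_0(E)$, and so $3n\,j_{e*}\xi=0$. As $\CH_1(X)$ is torsion free, $j_{e*}\xi=0$. This proves that $Y_e\in\Sigma(X)$. The map $e\mapsto Y_e$ is three-to-one, so $\Sigma(X)$ is infinite.

For the converse, fix a smooth ample curve $C\subset F(V)$, and let $z_e$ be the cycle \eqref{eq:cycle} attached to $Y_e$ by means of $j_e$. The cycles $z_e$ are induced by a correspondence from $E$. So the $\rH_1(C)\otimes T$ component of their Abel--Jacobi classes extends to a holomorphic map
$$a:E\rightarrow J$$
to a compact complex torus. This map is a homomorphism followed by a translation. By the proof of Proposition \ref{prop:split}, $a(e)$ is torsion whenever $Y_e\in\Sigma(X)$. Applying this to a torsion point $e$ shows that the translation is by a torsion point.

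If the homomorphism were zero, then \eqref{eq:ext} would split for every $Y_e$. The Betti map would take only rational values and so be locally constant, contrary to Proposition \ref{prop:moves}. Hence the homomorphism has finite kernel, and $a(e)$ is torsion only if $e$ is. \qed

\medskip

For part (2) we need two results of functional transcendence. The first is the Zariski closedness of the first Betti stratum.

\begin{theorem}[Gao--Zhang \cite{GZ24}]\label{thm:GZ}
Consider an admissible normal function for a polarized variation of weight $-1$ on a smooth irreducible quasi-projective variety $W$. The points at which the fibre of the Betti map has positive dimension form a Zariski closed subset of $W$.
\end{theorem}

\begin{theorem}[Chiu \cite{Chi25}, Gao--Klingler \cite{GK24}]\label{thm:AS}
Consider an admissible graded-polarized integral variation of mixed Hodge structures on a smooth irreducible quasi-projective variety $W$. Let $G$ be its connected algebraic monodromy group, and let $\check D$ be the $G(\CC)$-orbit in which the local period map takes its values. Let $\Delta\subset W$ be an irreducible analytic germ that is Zariski dense in $W$. Then the graph of the period map on $\Delta$ has Zariski closure of dimension at least $\dim\Delta+\dim\check D$ in $W\times\check D$.
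\end{theorem}

The hypothesis on $d(X)$ enters through the next lemma. Note that the invariant $d$ makes sense for any irreducible polarizable Hodge structure of K3 type.

\begin{lemma}\label{lem:rep}
Let $T$ be such a Hodge structure with $d\geq5$, and let $\fs$ be the derived Lie algebra of its Mumford--Tate group. Then $\fs$ is simple over $\QQ$, it has no nonzero invariants in $T$, and each of its symplectic representations of dimension at most $10$ is trivial.
\end{lemma}

\begin{proof}
Let $m=\dim_KT$. By \cite{Zar83}, $\fs$ is the restriction of scalars of a form of $\mathfrak{so}_m$ if $K$ is totally real, and of a form of $\mathfrak{sl}_m$ if $K$ is a CM field. It acts on $T$ in the standard way. We have $m\geq7$ in the first case and $m\geq6$ in the second. This gives the first two assertions.

For these values of $m$, the nontrivial irreducible representations of dimension at most $10$ are among the standard representation, its dual, and the $8$-dimensional spin representations of $\mathfrak{so}_7$ and $\mathfrak{so}_8$. Each has dimension at least $6$, and none is symplectic. A symplectic representation containing one of them must contain its dual as a further summand, so it has dimension at least $12$.
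\end{proof}

\subsection*{Proof of Theorem \ref{mainthm}(2)}
Suppose that $\Sigma(X)$ is infinite.

\emph{Step 1. Spreading out.} Let $k\subset\CC$ be the algebraic closure of the field of moduli of $X$. We may assume that $X$ is given by an equation over $k$. By hypothesis $k\neq\Qbar$, so $k$ has transcendence degree one over some algebraically closed subfield $k_0$. Then $X=X_b$ for a non-isotrivial family of smooth cubics over a $k_0$-curve $B$ and a point $b\in B(k)$ that is generic over $k_0$.

The set $\Sigma(X)$ is countable \cite[Theorem 1.3]{Hua26} and stable under $\mathrm{Aut}(\CC/k)$, so its elements are defined over $k$. For $Y\in\Sigma(X)$, the closure over $k_0$ of the point $(b,Y)$ is therefore a curve
$$Z_Y\subset B\times(\PP^5)^\vee$$
dominating $B$. All but countably many complex points of $Z_Y$ are conjugate to $(b,Y)$ under $\mathrm{Aut}(\CC/k_0)$, and so they too give constant cycle Fano surfaces. There are infinitely many curves $Z_Y$. The Zariski closure of their union has a component of dimension at least two, in which the curves that it contains are dense. Passing to an \'etale cover of an open subset of this component, we obtain a good family over a $k_0$-variety $W$ with
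$$2\leq\dim W\leq6.$$

By Proposition \ref{prop:split}, $s_w$ is rational at all but countably many points of the preimage of each $Z_Y$. Hence the Betti map is locally constant on a Zariski dense set of curves in $W$. By Theorem \ref{thm:GZ}, its fibre through every point of $W$ has positive dimension.

The fibre $W_b$ has positive dimension, and by Proposition \ref{prop:moves} the Betti map has discrete fibres on it. So there is a point $w\in W_b$ for which $s_w$ is not rational. Choose an irreducible germ of analytic curve $\Delta$ through $w$ on which the Betti map has the constant value $s=s_w$, and let $W'$ be its Zariski closure. Again by Proposition \ref{prop:moves}, $\Delta$ is not contained in $W_b$. Thus $W'$ dominates $B$. We replace $W'$ by a finite \'etale cover of its smooth locus and move the centre of $\Delta$ to a general point. We may then assume that the algebraic monodromy group $G$ of $M$ on $W'$ is connected.

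\emph{Step 2. A bound for the unipotent radical.} Let $U\subset G$ be the kernel of the action on $T\oplus H$. It is a linear subspace of $\Hom(H,T)$, and $G/U$ is reductive by Deligne's semisimplicity theorem. By Andr\'e \cite{And92}, $G$ is a normal subgroup of the derived generic Mumford--Tate group. Hence $U$ is a Hodge substructure, of weight $-1$.

The orbits of $U(\CC)$ on $\check D$ have dimension $\dim(U_\CC/\rF^0U_\CC)=\frac12\dim U$. Let $\Lambda\subset\check D$ be the algebraic subset of filtrations that are compatible with the splitting $s$. Such a filtration is determined by the filtrations that it induces on $T$ and $H$. So $\Lambda$ meets each orbit of $U(\CC)$ at most once, and
$$\dim\Lambda\leq\dim\check D-\tfrac12\dim U.$$
The graph of the period map on $\Delta$ lies in $W'\times\Lambda$. Theorem \ref{thm:AS} now gives
\begin{equation}\label{eq:U}
\dim U\leq2(\dim W'-1)\leq10.
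\end{equation}

\emph{Step 3. The extension splits on $W'$.} We work at a Hodge generic point of $W'$. There $T$ is irreducible, and its field of endomorphisms is a subfield of the field $K$ of $X$. So it still satisfies $d\geq5$. Let $\fs$ be as in Lemma \ref{lem:rep}, and let $\fg$ be the derived Lie algebra of the Mumford--Tate group of $T\oplus H$. The surjection $\fg\to\fs$ identifies $\fs$ with a simple ideal of $\fg$.

Both $H$ and $U$ are polarizable of odd weight, so they are symplectic representations of $\fg$. By \eqref{eq:ten}, \eqref{eq:U} and Lemma \ref{lem:rep}, the ideal $\fs$ acts trivially on both. It has no invariants in $T$, hence none in $\Hom(H,T)$. Therefore $U=0$.

The period map of $T$ is not constant on $W'$, by infinitesimal Torelli. So $T$ has infinite monodromy. The Lie algebra of $G$ is an ideal of $\fg$ that acts nontrivially on $T$, and so it contains $\fs$. Hence $\Hom(H,T)$ has no nonzero flat global section on $W'$.

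Since $G$ is reductive, the map of local systems $M\to H$ has a rational splitting $s_0$. By the theorem of the fixed part \cite{SZ85}, the flat global sections of $\Hom(H,M)$ form a mixed Hodge substructure of each fibre. We have just seen that this substructure injects into $\End(H)$. As $s_0$ maps to the identity, it is a morphism of mixed Hodge structures at every point of $W'$. By uniqueness of the real splitting, $s=s_0$ along $\Delta$. This is a contradiction, because $s$ is not rational. \qed

\begin{corollary}\label{cor:four}
The locus of smooth cubic fourfolds $X$ with $\Sigma(X)$ infinite is contained in a countable union of subvarieties of dimension at most four of the moduli space. It contains a subvariety of dimension four.
\end{corollary}

\begin{proof}
Only countably many cubics are defined over $\Qbar$. Those with $d(X)\leq4$ lie in countably many Hodge loci, which are algebraic \cite{CDK95} and have dimension at most four by infinitesimal Torelli. The first assertion thus follows from Theorem \ref{mainthm}(2).

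The Jacobian ring of $f-g$ is the tensor product of those of $f$ and $g$. So the Kodaira--Spencer map of the family in Theorem \ref{mainthm}(1) has as its image the degree three part of the Jacobian ring of $f$, which has dimension four.
\end{proof}

\section{Application: very general cubic fourfolds}

We now apply Proposition \ref{prop:split} to a family in which $Y$ is fixed and $X$ varies. Throughout this section, the coefficients of the equation of $X$ are algebraically independent over $\QQ$. In particular, the only algebraic classes in $\rH_4(X)$ are the multiples of $h^2$.

\begin{theorem}\label{thm:zero}
If $Y\in\Sigma(X)$, then $\rW_{-3}\rH_3(Y)=0$.
\end{theorem}

\begin{proof}
As $\Sigma(X)$ is countable, the hyperplane $\Pi$ spanned by $Y$ is defined over the algebraic closure of the field generated by the $56$ coefficients. Choose coordinates that are generic subject to $\Pi=\{x_5=0\}$. This choice involves $31$ parameters, so the new coefficients generate a field of transcendence degree at least $56+31-36=51$. On the chart $\mathbb A^5=\{x_5=1\}$, write the equation of $X$ as
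$$P=f+Q,\qquad\deg Q\leq2,$$
where $f$ is the cubic form defining $Y$.

Let $k_0$ be the algebraic closure of the field generated by the coefficients of $f$. Its transcendence degree is at most $35$, and at most $34$ if $Y$ is singular. Let $Z$ be the closure over $k_0$ of the point $Q$ in the $21$-dimensional space of polynomials of degree at most two. Then
\begin{equation}\label{eq:codim}
\operatorname{codim}Z\leq5,\qquad\text{and}\qquad\operatorname{codim}Z\leq4\ \text{ if $Y$ is singular}.
\end{equation}
Shrink $Z$ so that the pairs $(X_w,Y)$, $w\in Z$, form a good family. A very general member is conjugate to $(X,Y)$ over $k_0$. Hence $N=\QQ h^2$, and by Proposition \ref{prop:split} the Betti map is locally constant on $Z$.

Suppose that $H\neq0$, and take a nonzero $\alpha\in H^{-1,-2}$. Let $A_w=\mathbb A^5\setminus X_w$. The class $h^2$ comes from $Y$, so the residue isomorphism gives
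$$M_w\subset\rH^4(X_w\setminus Y)(4)\cong\rH^5(A_w)(5).$$
Thus $s_w(\alpha)$ is a nonzero flat section that lies in $\rF^4\rH^5(A_w,\CC)$ for every $w$.

We claim that each class in $\rF^4\rH^5(A_w,\CC)$ is represented by a form $l\,dx/P_w^2$ with $\deg l\leq1$. Indeed, the divisor $X_w+\Pi$ has normal crossings on $\PP'=\PP^5\setminus\Sing Y$. Compute the Hodge filtration on a log resolution that is an isomorphism over $\PP'$, and restrict to $\PP'$. The class then comes from the hypercohomology on $\PP'$ of the two-term complex
$$\Omega^4(\log\Pi)(X_w)\xrightarrow{\ d\ }\Omega^5(\Pi+2X_w).$$
Its terms are $\mathcal O(-1)^{\oplus5}$ and $\mathcal O(1)$. Since $\Sing Y$ is finite, $\rH^1(\PP',\mathcal O(-1))=0$, and the sections of $\mathcal O(1)$ on $\PP'$ are the linear forms. This proves the claim.

Near a general point $w$ we may therefore write $s_w(\alpha)=[l_w\,dx/P_w^2]$, where $l_w\neq0$ depends holomorphically on $w$. Differentiating in a direction $\dot Q\in T_wZ$ and dropping the index $w$, we get
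\begin{equation}\label{eq:derivative}
2\Big[\frac{l\,\dot Q\,dx}{P^3}\Big]=\Big[\frac{\dot l\,dx}{P^2}\Big]\quad\text{in }\rH^5(A,\CC).
\end{equation}

Let $R$ be the Jacobian ring of $X_w$. We homogenize $l$ and $\dot Q$ in degrees one and two. The form on the left of \eqref{eq:derivative} is regular on $\PP^5\setminus X_w$. Moreover, $\rH^5(\PP^5\setminus X_w)\to\rH^5(A)$ is injective, because the image of $\rH_4(Y)$ in $\rH_4(X_w)$ is $\QQ h^2$. By Griffiths' theorem \cite{Gri69}, the map $r\mapsto[r\,dx/P^3]$ thus induces an injection
$$R_3\hookrightarrow\rH^5(A,\CC)\big/\CC\,[dx/P^2].$$
The classes on the right of \eqref{eq:derivative} span at most five dimensions in this quotient. So the map
$$\mu:T_wZ\rightarrow R_3,\qquad\dot Q\mapsto l\,\dot Q$$
has rank at most $5$. If $Y$ is smooth, it is zero. To see this, take residues along $\Pi$ in \eqref{eq:derivative}. The left side has none, so the linear part of $\dot l$ vanishes by Griffiths' theorem for $Y\subset\PP^4$. Then $\dot l$ is a constant.

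On the other hand, $R/lR$ is the quotient of a polynomial ring in five variables by six quadrics without a common zero. Five general combinations of these form a regular sequence, so $\dim(R/lR)_3\leq\binom53=10$. As $\dim R_3=20$, multiplication by $l$ from the space of all quadrics to $R_3$ has rank at least $10$. By \eqref{eq:codim}, the rank of $\mu$ is at least $5$, and at least $6$ if $Y$ is singular. Both cases contradict the preceding paragraph.
\end{proof}

\subsection*{Proof of Theorem \ref{mainthm2}}
By \cite[Corollary 3.7 and Lemma 3.8]{LSV17}, every hyperplane section $Y$ of a general cubic fourfold has ADE singularities, and the map
\begin{equation}\label{eq:versal}
\rH^0(Y,\mathcal O_Y(1))\rightarrow\bigoplus_{y\in\Sing Y}T^1_{Y,y}
\end{equation}
to the sum of the Tjurina algebras is surjective. So the Milnor numbers satisfy $\sum\mu_y\leq5$. Let $r_y$ and $\delta_y$ be the number of branches and the delta invariant of the plane curve singularity of the same type as $y$. Then $2\delta_y=\mu_y+r_y-1$. We have $\delta_y\leq\mu_y$, with equality only for a node.

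A general smoothing of $Y$ gives an exact sequence of mixed Hodge structures
$$0\rightarrow\rH^3(Y)\rightarrow\rH^3_{\lim}\rightarrow\bigoplus_y\rH^3(\Phi_y),$$
where $\Phi_y$ is the Milnor fibre \cite{Ste77}. The part of $\rH^3(\Phi_y)$ fixed by the monodromy has dimension $r_y-1$ and weight $4$, and the rest has weight $3$. So the only weights of $\rH^3_{\lim}$ other than $3$ are $2$ and $4$, and each occurs with multiplicity at most $\sum(r_y-1)$. It follows that
$$\dim\Gr^{\rW}_3\rH^3(Y)\geq10-2\sum(r_y-1)-\sum(\mu_y-r_y+1)=10-2\sum\delta_y.$$
If $Y\in\Sigma(X)$, the left side vanishes by Theorem \ref{thm:zero}. Hence $\sum\delta_y=\sum\mu_y=5$, and $Y$ has exactly five nodes.

The converse is Voisin's observation \cite[Lemma 3.2]{Voi08}; we check that it applies to every five-nodal section. By \eqref{eq:versal}, the five nodes are linearly independent. The lines through one of them form a curve $C$ of type $(3,3)$ on a smooth quadric, whose singularities are four nodes that do not lie in a plane. A reducible curve of this type with four nodes contains a line through three of them or a plane section through all four. So $C$ is irreducible, and hence rational. The surface $F(Y)$ is birational to the symmetric square of $C$ \cite{CG72}. It is therefore rational, and a constant cycle surface of order one. \qed

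\begin{remark}
We do not know whether Theorem \ref{mainthm}(2) holds for cubics defined over $\Qbar$. Our proof uses a transcendental parameter to turn each element of $\Sigma(X)$ into a curve on which the normal function is torsion. Over $\Qbar$ one would need a theorem of Manin--Mumford type for isolated torsion values. Some hypothesis on $X$ is still necessary there, since Theorem \ref{mainthm}(1) applies to the Fermat cubic.
\end{remark}

\end{document}
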